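\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\Rin}{\mathcal R_{\rm in}}
\newcommand{\Rsp}{\mathcal R_{\rm sp}}
\newcommand{\Rsd}{\mathcal R_{\rm sd}}
\newcommand{\dg}{\succeq_{\rm d}}
\newcommand{\lno}{\succeq_{\rm ln}}
\newcommand{\mc}{\succeq_{\rm mc}}
\newcommand{\jb}{{\bar\jmath}}
\newcommand{\F}{\mathbb F_2}

\begin{document}
\title{Secrecy Capacity Region of Ordered and\\ Semi-Deterministic Wiretap Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Wiretap Broadcast Channel (WBC), in which two private messages must reach two users and remain jointly hidden from an external eavesdropper. We derive an outer bound that is contained in that of Benammar and Piantanida for every channel, and strictly so for some. It gives the secrecy capacity region whenever one user is more capable than the other and, among the three pairs of outputs, one is degraded and a second is less noisy. This condition is exact: under any other combination of these orderings, the Marton-type inner bound fails on some channel. We then decide whether the known formula for the semi-deterministic WBC holds for an arbitrary eavesdropper. It does not. If $R_1$ is the rate of the deterministic user, the formula always gives the maximum of $\lambda R_1+R_2$ when $\lambda\le1$, and it can fail for each $\lambda>1$. Moreover, on one degraded semi-deterministic channel with seven input bits, no finite-letter extension of the inner bound equals the secrecy capacity region. As an application, we solve the binary erasure/binary symmetric WBC whenever the erasure user is less noisy than the eavesdropper.
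\end{abstract}

\section{Introduction}
Wyner~\cite{Wyner} showed that channel noise can replace a secret key, and Csisz\'ar and K\"orner~\cite{CK} found the secrecy capacity with one legitimate user and an arbitrary eavesdropper. Without an eavesdropper, the capacity region of the two-user Broadcast Channel (BC) is known when the users are ordered~\cite{KM,ElGamal} and when one of them is deterministic~\cite{Marton}. It is natural to expect these results to combine, so that a degraded or semi-deterministic BC could be solved in the presence of any eavesdropper by the usual random codes. This paper determines how far that expectation is correct.

\subsection*{Related works}
The degraded WBC was solved by Bagherikaram \emph{et al.}~\cite{BMK} for a degraded eavesdropper, and by Ekrem and Ulukus~\cite{EU} when both users are less noisy than the eavesdropper. Our starting point is the work of Benammar and Piantanida~\cite{BP}, who gave general inner and outer bounds. Their bounds meet, in particular, for the less noisy BC with an eavesdropper degraded with respect to the stronger user, and for the semi-deterministic BC whose noisy user is less noisy than the eavesdropper. They asked whether the bounds still meet without the latter hypothesis~\cite[Sec.~III-B]{BP}.

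Goldfeld and Permuter~\cite{GP} removed that hypothesis by adding a \emph{stealth} requirement: the eavesdropper's observation must be nearly i.i.d. They knew of no solved wiretap model in which stealth changes the capacity. To our knowledge, the question without stealth has remained open.

Several ideas used below come from work on BCs without secrecy. Sum identities are kept as constraints on the auxiliary variables in~\cite{LKS,GN}, and Nair and Wang~\cite{NW} compare auxiliary variables through the less noisy order. Nair and Yazdanpanah~\cite{NY} beat superposition coding on a three-receiver erasure BC with a two-letter linear code, and our counterexamples follow that idea; see also~\cite{PP} for gains from coset codes. Recently, Huang, Liu and Liu~\cite{HLL} showed by a computer-assisted argument that Marton's bound is not tight for the general BC. Their result does not cover our channels, whose legitimate users are ordered, so that Marton's bound is tight once the eavesdropper is removed.

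\subsection*{Main contributions}
\begin{enumerate}
\item We strengthen the outer bound of~\cite{BP} (Theorem~\ref{th:outer}). The new bound is tight on a three-bit channel where the earlier one is not (Proposition~\ref{pr:strict}).
\item We obtain the secrecy capacity region of a class of ordered WBCs that strictly contains the degraded and less noisy classes above (Theorem~\ref{th:ordered}). We prove that no other combination of the three classical orderings makes the inner bound tight (Theorem~\ref{th:exact}).
\item We answer the semi-deterministic question in the negative. For one fixed channel, the inner bound stays strictly suboptimal when applied to blocks of any fixed length (Theorem~\ref{th:fail}). In particular, stealth can strictly reduce a secrecy capacity region.
\item We remove a restriction on the crossover probabilities in the binary example of~\cite{BP}, as anticipated there, and enlarge the range of erasure probabilities (Theorem~\ref{th:bec}).
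\end{enumerate}
Section~\ref{sec:model} presents the model and the bounds. Sections~\ref{sec:cap} and~\ref{sec:bec} contain the capacity results. Section~\ref{sec:outer} proves the outer bound, and Sections~\ref{sec:fail} and~\ref{sec:exact} construct the counterexamples, all of which can be checked by hand.

\subsection*{Notations}
Alphabets are finite and logarithms are in base $2$. We write $h$ for the binary entropy and $x\star y=x(1-y)+y(1-x)$. For $j\in\{1,2\}$, $\jb$ is the other index. Auxiliary random variables (rvs) are always conditionally independent of the channel outputs given the input $X$. A \emph{receiver} is a nonempty tuple of outputs among $Y_1,Y_2,Z$. For receivers $J,K$ we set
\begin{align*}
\Phi_{JK}(V)&=I(X;J|V)-I(X;K|V),\\
\Delta_J(U|V)&=I(U;J|V)-I(U;Z|V)=\Phi_{JZ}(V)-\Phi_{JZ}(UV).
\end{align*}
A constant $V$ is omitted, and the subscripts $1,2$ stand for $Y_1,Y_2$. Thus $\Phi_{1Z}=\Phi_{12}+\Phi_{2Z}$. A superscript $(n)$ refers to $n$ uses of the channel.

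\section{System Model and Secrecy Capacity Bounds}\label{sec:model}

\subsection{The Wiretap Broadcast Channel}
A memoryless channel $P_{Y_1Y_2Z|X}$ connects the source to users $1$ and $2$ and to the eavesdropper $Z$. A stochastic encoder maps independent uniform messages $W_1,W_2$ to $X^n$, and user $j$ estimates $W_j$ from $Y_j^n$. A pair $(R_1,R_2)\in\mathbb R_+^2$ is achievable if some sequence of codes has $\liminf\frac1nH(W_j)\ge R_j$, vanishing error probability, and $\frac1nI(W_1W_2;Z^n)\to0$. The secrecy capacity region $\cC$ is the closure of the achievable set. It depends only on the three marginal channels. The WBC is \emph{semi-deterministic} if $Y_1$ is a function of $X$.

\subsection{Ordered Broadcast Channels}
We use three transitive orderings~\cite{KM}, each of which implies the next.
\begin{itemize}
\item $J\dg K$ (\emph{degraded}): the channel to $K$ is the channel to $J$ followed by another channel.
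\item $J\lno K$ (\emph{less noisy}): $I(U;J)\ge I(U;K)$ for all $P_{UX}$. Equivalently, $\Phi_{JK}$ is concave in $P_X$, so that $\Phi_{JK}(UV)\le\Phi_{JK}(V)$.
\item $J\mc K$ (\emph{more capable}): $\Phi_{JK}\ge0$ for all $P_X$.
\end{itemize}
They are preserved by taking $n$ uses of the channel (Appendix~\ref{app:useful}).

\subsection{Outer bound on the secrecy capacity region}
The bound involves rvs $U_1,U_2$ and a pair $(V_O,S_O)$ for each output $O\in\{Y_1,Y_2,Z\}$. For a receiver $J$, the symbols $V_J$ and $S_J$ denote the corresponding tuples. We write $T=S_Z$.

\begin{theorem}[Outer bound]\label{th:outer}
The region $\cC$ lies in the closure of the set of real pairs $(R_1,R_2)$ for which an input $X$ and auxiliary rvs exist with the following properties. For $j\in\{1,2\}$, all receivers $B\lno Y_j$, and all receivers $A$ with $A\lno Y_\jb$ and $A\mc Z$,
\begin{align}
R_j&\le\Delta_B(U_j|TV_BG),\qquad G\in\{\emptyset,U_\jb\},\label{o1}\\
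R_1+R_2&\le\Phi_{BZ}(TV_B)+\Phi_{AB}(U_jV_BS_A).\label{o2}
\end{align}
In addition, for $j\in\{1,2\}$, all receivers $B,J,K$ and all receivers $A\lno Z$,
\begin{align}
I(T;B|V_B)&=I(V_B;Z|T),\label{o3}\\
I(S_A;J|KU_jV_B)&\ge I(T;J|KU_jV_B).\label{o4}
\end{align}
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:outer}.\end{IEEEproof}

\begin{proposition}[Comparison]\label{pr:strict}
For every WBC, the region of Theorem~\ref{th:outer} is contained in the closure of the outer bound of~\cite[Theorem~1]{BP}. There is a semi-deterministic WBC with eight inputs for which Theorem~\ref{th:outer} is tight and that bound is not.
\end{proposition}
\begin{IEEEproof}
Drop \eqref{o3} and \eqref{o4}, and keep only $B\in\{Y_j,(Y_1,Y_2)\}$ and $A=(Y_\jb,Z)$. With $V=(T,V_B)$ and $W=(U_j,S_{Y_\jb})$, the right side of \eqref{o2} equals
\[
I(X;Y_\jb|ZV)+I(W;B|V)-I(W;ZY_\jb|V).
\]
The twelve remaining inequalities are those of~\cite[Theorem~1]{BP}, with $V_j=V_{Y_j}$ and $S_j=S_{Y_\jb}$. The factorization of the joint law required there is met by adjoining $(T,V_j)$ to $S_j$, which changes no term. The example is in Appendix~\ref{app:strict}.
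\end{IEEEproof}

\subsection{Inner bound on the secrecy capacity region}
We quote the following Marton-type bound.

\begin{theorem}[Inner bound {\cite[Theorem~2]{BP}}]\label{th:inner}
The region $\cC$ contains the closure $\Rin$ of the set of nonnegative pairs satisfying, for $j\in\{1,2\}$,
\begin{align*}
R_j&\le\Delta_j(QU_j|T),\\
R_1+R_2&\le I(QU_j;Y_j|T)+I(U_\jb;Y_\jb|TQ)-\Omega,\\
R_1+R_2&\le I(QU_1;Y_1|T)+I(QU_2;Y_2|T)-I(Q;Z|T)-\Omega
\end{align*}
for some $P_{TQU_1U_2X}$ with $I(U_1;Y_1|TQ)+I(U_2;Y_2|TQ)\ge I(U_1;U_2|TQ)$. Here $\Omega=I(QU_1U_2;Z|T)+I(U_1;U_2|TQ)$.
\end{theorem}

Applying the theorem to $k$ channel uses and dividing by $k$ gives the \emph{$k$-letter extension} $\Rin^{(k)}\subseteq\cC$. Two special cases will recur. The superposition region $\Rsp$ consists of the nonnegative pairs with
\begin{equation}\label{sp}
R_2\le\Delta_2(U|T),\qquad R_1+R_2\le\Delta_2(U|T)+\Phi_{1Z}(TU),\qquad R_1+R_2\le\Phi_{1Z}(T)
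\end{equation}
for some $P_{TUX}$. For a semi-deterministic WBC, $\Rsd$ consists of the nonnegative pairs with
\begin{equation}\label{sd}
R_1\le H(Y_1|ZT),\qquad R_2\le\Delta_2(U|T),\qquad R_1+R_2\le\Delta_2(U|T)+H(Y_1|ZTU)
\end{equation}
for some $P_{TUX}$. The support lemma bounds the alphabets of $T$ and $U$. Hence the set of real pairs satisfying \eqref{sp} for some $P_{TUX}$ is closed, and likewise for \eqref{sd}.

\begin{lemma}\label{le:inner}
\emph{(a)} $\Rsp\subseteq\Rin$, with equality if $Y_1\mc Y_2\mc Z$.

\emph{(b)} For a semi-deterministic WBC, $\Rin=\Rsd$.

\emph{(c)} If in addition $Y_2\mc(Y_1,Z)$, this region consists of the nonnegative pairs with $R_1\le H(Y_1|ZT)$ and $R_1+R_2\le\Phi_{2Z}(T)$ for some $P_{TX}$.
\end{lemma}
\begin{IEEEproof}
The choice $Q=U_2=U$, $U_1=X$ gives $\Rsp$. The choice $Q=\emptyset$, $U_1=Y_1$, $U_2=U$ gives $\Rsd$. Conversely, $I(U_\jb;Y_\jb|TQ)-I(U_1;U_2|TQ)\le I(U_\jb;Y_\jb|TQU_j)$, so the constraints of Theorem~\ref{th:inner} imply
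\begin{equation}\label{relax}
R_1+R_2\le\Delta_j(QU_j|T)+\Delta_\jb(U_\jb|TQU_j).
\end{equation}
In (a), the last term is at most $\Phi_{\jb Z}(TQU_j)$. Then $j=2$ gives the second inequality of \eqref{sp} with $U=(Q,U_2)$, and $j=1$ gives $R_1+R_2\le\Phi_{1Z}(T)-\Phi_{12}(TQU_1)\le\Phi_{1Z}(T)$. For (b), take $j=2$ and use $\Delta_1(W|V)\le I(W;Y_1|ZV)\le H(Y_1|ZV)$. For (c), the sum-rate bound of \eqref{sd} equals $\Phi_{2Z}(T)-I(X;Y_2|TU)+I(X;Y_1Z|TU)\le\Phi_{2Z}(T)$, and $U=X$ attains the stated region.
\end{IEEEproof}

\section{Secrecy Capacity of Ordered and Semi-Deterministic WBCs}\label{sec:cap}
By closedness, in each converse it suffices to treat a pair that meets the constraints of Theorem~\ref{th:outer} exactly. Take $j=2$, $B=Y_2$ and an admissible $A$, and put
\[
T'=(T,V_{Y_2}),\qquad U'=(U_2,V_{Y_2},T),\qquad U''=(U_2,V_{Y_2},S_A).
\]
Then \eqref{o1} and \eqref{o2} read
\begin{equation}\label{two}
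R_2\le\Phi_{2Z}(T')-\Phi_{2Z}(U'),\qquad R_1+R_2\le\Phi_{2Z}(T')+\Phi_{A2}(U'').
\end{equation}
The task is to replace $U'$ and $U''$ by a single rv.

\subsection{More capable BC with one degraded and one less noisy pair}
The \emph{three pairs} are $(Y_1,Y_2)$, $(Y_1,Z)$ and $(Y_2,Z)$. When a pair is said to be ordered, its first entry is the stronger one.

\begin{theorem}[Secrecy capacity region of the ordered WBC]\label{th:ordered}
Let $Y_1\mc Y_2$. If one of the three pairs is degraded and another is less noisy, then $\cC=\Rin=\Rsp$.
\end{theorem}
\begin{IEEEproof}
Achievability is Lemma~\ref{le:inner}(a). By transitivity, $Y_1\lno Z$, and we may assume that $(Y_1,Z)$ is one of the two pairs in the hypothesis. Call the other one $(J,K)$. Choose the joint law of the outputs so that the degraded pair is physically degraded. Let $A=(Y_1,Z)$ if that pair is $(Y_1,Z)$, and $A=Y_1$ otherwise. In both cases $\Phi_{A2}=\Phi_{12}$. We claim that
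\begin{equation}\label{claim}
\Phi_{JK}(U'')\le\Phi_{JK}(U').
\end{equation}
In the first case $U''$ contains $U'$ and $\Phi_{JK}$ is concave. In the second case $\Phi_{JK}(V)=H(J|KV)-H(J|KX)$, so \eqref{claim} is \eqref{o4}.

Suppose that $(J,K)=(Y_1,Y_2)$. Then \eqref{two} holds with $U'$ in place of $U''$, which gives the first two inequalities of \eqref{sp} for $(T',U')$. The third follows from $\Phi_{12}(U')\le\Phi_{12}(T')$.

Suppose that $(J,K)=(Y_2,Z)$. Then \eqref{two} holds with $U''$ in place of $U'$, and $\Phi_{2Z}(T')\le\Phi_{2Z}$ by concavity. This gives the first two inequalities of \eqref{sp} with a constant time-sharing rv and $U=U''$. For the third, apply \eqref{o2} with $j=1$, $B=Y_1$ and $A=Y_2$. Since $\Phi_{21}\le0$, we get $R_1+R_2\le\Phi_{1Z}(TV_{Y_1})\le\Phi_{1Z}$.
\end{IEEEproof}

\begin{remark}
The theorem consists of four cases. The case $Y_1\lno Y_2$, $Y_1\dg Z$ is~\cite[Sec.~III-D]{BP}. The case $Y_1\dg Y_2$, $Y_1\lno Z$ contains~\cite{BMK,EU} and is implicit in~\cite[Sec.~III-C]{BP}. The cases $Y_1\dg Z$, $Y_2\lno Z$ and $Y_1\lno Z$, $Y_2\dg Z$, in which $Y_1$ is only more capable than $Y_2$, are new to our knowledge. The last one includes every chain $Y_1\lno Y_2\dg Z$.
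\end{remark}

\subsection{Necessity of the orderings}
\begin{theorem}[Classification]\label{th:exact}
Impose on each of the three pairs one assumption among \emph{none}, \emph{more capable}, \emph{less noisy} and \emph{degraded}, with at least \emph{more capable} for $(Y_1,Y_2)$. Then $\cC=\Rin$ for all channels satisfying these assumptions if and only if one pair is assumed degraded and another is assumed less noisy or degraded.
\end{theorem}
\begin{IEEEproof}Sufficiency is Theorem~\ref{th:ordered}. Necessity is proved in Section~\ref{sec:exact}.\end{IEEEproof}

For instance, $\Rin$ can be loose on a chain $Y_1\lno Y_2\lno Z$ with four inputs. If nothing is assumed about $(Y_1,Y_2)$, no assumption on the other two pairs suffices. Indeed, a constant $Z$ satisfies them all and reduces $\Rin$ to Marton's private-message region, which is not tight in general~\cite{HLL}.

\subsection{Semi-deterministic BC with an arbitrary eavesdropper}
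It is known that $\cC=\Rsd$ when $Y_2\lno Z$~\cite{BP}, and that $\Rsd$ is the capacity region under secrecy and stealth for every $Z$~\cite{GP}. Part of the boundary is correct in general. The next statement also follows from the bounds of~\cite{BP}, although it is not recorded there.

\begin{proposition}\label{pr:half}
For every semi-deterministic WBC and $0\le\lambda\le1$,
\[
\max_{\cC}\,(\lambda R_1+R_2)=\max_{\Rsd}\,(\lambda R_1+R_2)=\max_{P_{UX}}\,\bigl[\lambda H(Y_1|ZU)+\Delta_2(U)\bigr].
\]
\end{proposition}
\begin{IEEEproof}
Take $A=(Y_1,Z)$ in \eqref{two}, so that $U''$ contains $U'$. The sum $\Phi_{A2}(V)+\Phi_{2Z}(V)=H(Y_1|ZV)$ does not increase from $V=U'$ to $V=U''$, so one of its two terms does not. Hence \eqref{two} holds with a common $U\in\{U',U''\}$, and $\lambda R_1+R_2\le\lambda H(Y_1|ZU)+\Delta_2(U|T')$. This is an average over $T'$ of values of the last expression in the statement. A maximizer of that expression has $\Delta_2(U)\ge0$, since otherwise a constant $U$ does better. Its pair $(H(Y_1|ZU),\Delta_2(U))$ lies in $\Rsd$.
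\end{IEEEproof}

The range $\lambda\le1$ cannot be enlarged, and coding over blocks of a fixed length does not repair the formula.

\begin{theorem}[Failure of every finite-letter extension]\label{th:fail}
For each integer $m\ge1$ there is a semi-deterministic WBC with $m+6$ input bits, satisfying $Y_2\dg Y_1$ and $Y_2\mc Z$, such that:
\begin{enumerate}
\item $\max_{\cC}(\lambda R_1+R_2)>\max_{\Rsd}(\lambda R_1+R_2)$ for every $\lambda\ge1+1/m$;
\item $\Rin^{(k)}\ne\cC$ for every $k\ge1$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:fail}.\end{IEEEproof}

Thus the hypothesis $Y_2\lno Z$ of~\cite{BP} cannot even be weakened to $Y_2\mc Z$. The rates in the proof come from \eqref{sd} applied to blocks. The coding theorem of~\cite{GP}, applied to the same blocks, attains them with strong secrecy. The gap to the region of~\cite{GP} is therefore caused by stealth, and not by the secrecy metric.

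\section{The BEC/BSC Broadcast Channel with a BSC Eavesdropper}\label{sec:bec}
Let $Y_1$ be the output of a binary erasure channel BEC$(e)$. Let $Y_2$ and $Z$ be the outputs of binary symmetric channels BSC$(p_2)$ and BSC$(p)$, where $0<p_2<p<1/2$. The orderings between such channels are described in~\cite{Nair}. In~\cite[Sec.~IV]{BP}, the region is found for $2p_2\le e\le\min\{2p,4p_2(1-p_2)\}$, under a further relation between $p$ and $p_2$ that was expected to be unnecessary. For $X\sim\mathrm{Bern}(x)$, the quantities $\Phi_{1Z}$ and $\Phi_{2Z}$ equal
\[
f_1(x)=(1-e)h(x)+h(p)-h(p\star x),\qquad f_2(x)=h(p_2\star x)-h(p_2)+h(p)-h(p\star x).
\]
Put $C_1=f_1(1/2)=h(p)-e$ and $C_2=f_2(1/2)=h(p)-h(p_2)$.

\begin{theorem}[Secrecy capacity region of the BEC/BSC WBC]\label{th:bec}
Let $0\le e\le4p(1-p)$. If $e\le h(p_2)$, then $\cC$ consists of the nonnegative pairs with
\[
R_1\le f_1(x),\qquad R_2\le h(p\star x)-h(p_2\star x),\qquad R_1+R_2\le C_1
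\]
for some $x\in[0,1/2]$. If $e\ge h(p_2)$, then $\cC$ is the triangle $R_1/C_1+R_2/C_2\le1$.
\end{theorem}

\begin{lemma}\label{le:psi}
If $e\le4p(1-p)$, then $f_1$ and $f_2$ are concave, and $f_1=\psi\circ f_2$ for an increasing concave function $\psi$ on $[0,C_2]$. In particular $f_1/C_1\ge f_2/C_2$.
\end{lemma}
\begin{IEEEproof}
Let $t=(1-2x)^2$, $\alpha=(1-2p)^2$ and $\beta=(1-2p_2)^2>\alpha$. Then $1-e\ge\alpha$, and
\[
-\frac{\ln2}{4}f_1''=\frac{1-e-\alpha+e\alpha t}{(1-t)(1-\alpha t)},\qquad
-\frac{\ln2}{4}f_2''=\frac{\beta-\alpha}{(1-\beta t)(1-\alpha t)}.
\]
Both functions are concave and symmetric about $1/2$. They vanish at $0$ and increase strictly on $[0,1/2]$, which defines $\psi$. The ratio $f_1''/f_2''$ is proportional to the product of $1-e-\alpha+e\alpha t$ and $(1-\beta t)/(1-t)$, two nonnegative nondecreasing functions of $t$. It is therefore nonincreasing in $x\in(0,1/2)$. Since $f_1'(1/2)=f_2'(1/2)=0$, the quotient $f_1'(x)/f_2'(x)=\psi'(f_2(x))$ is the average of this ratio over $[x,1/2]$ with weight $|f_2''|$. So it is also nonincreasing.
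\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:bec}]
We have $Y_2\dg Z$, and $Y_1\lno Z$ by Lemma~\ref{le:psi}.

Let $e\le h(p_2)$. Then $C_1\ge C_2$, so $f_1\ge f_2$ and $Y_1\mc Y_2$. Theorem~\ref{th:ordered} applies. The stated pairs satisfy \eqref{sp} with $U$ uniform and $X=U\oplus\mathrm{Bern}(x)$. Conversely, put $u=\Phi_{2Z}(TU)$ in \eqref{sp}. Jensen's inequality gives
\[
R_2\le C_2-u,\qquad R_1+R_2\le\min\{C_1,\;C_2-u+\psi(u)\}.
\]
The concave function $r\mapsto r+\psi(C_2-r)$ is thus at least $R_1+R_2$ at $r=0$ and at $r=C_2-u$, hence also at $r=R_2$. So $R_1\le\psi(C_2-R_2)$, and we choose $x$ with $f_2(x)=C_2-R_2$.

Let $e\ge h(p_2)$, so that $C_2\ge C_1$. Time sharing achieves the triangle. For the converse, make $Z$ physically degraded with respect to $Y_2$, and take $j=1$, $B=Y_1$, $A=(Y_2,Z)$ in Theorem~\ref{th:outer}. Let $v=\Phi_{1Z}(U_1V_{Y_1}S_A)$. Concavity of $f_1$ and \eqref{o1} give $R_1\le C_1-v$. Since $f_2-f_1\le(C_2/C_1-1)f_1$, \eqref{o2} gives $R_1+R_2\le C_1+(C_2/C_1-1)v$. Eliminating $v$ finishes the proof.
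\end{IEEEproof}

\section{Proof of Theorem~\ref{th:outer}: Outer Bound}\label{sec:outer}
Consider a sequence of codes achieving $(R_1,R_2)$. Let $\iota$ be uniform on $\{1,\dots,n\}$ and independent of everything else, and define
\[
X=X_\iota,\qquad U_j=W_j,\qquad V_O=(\iota,O^{\iota-1}),\qquad S_O=(\iota,O_{\iota+1}^n).
\]
For any function $W$ of the messages, Lemma~\ref{le:sum} in Appendix~\ref{app:useful} gives
\begin{equation}\label{key}
\Phi^{(n)}_{JK}(W)=n\,\Phi_{JK}(WV_JS_K).
\end{equation}
We show that $(R_1-\epsilon_n,R_2-\epsilon_n)$ satisfies the constraints, for some $\epsilon_n\to0$.

\subsection{Single rates' constraints}
Let $G\in\{\emptyset,W_\jb\}$. Fano's inequality, secrecy and $B\lno Y_j$ give
\[
n(R_j-\epsilon_n)\le I(W_j;B^n|G)-I(W_j;Z^n|G)=\Phi^{(n)}_{BZ}(G)-\Phi^{(n)}_{BZ}(GW_j).
\]
Applying \eqref{key} to both terms yields \eqref{o1}.

\subsection{Sum-rate constraints}
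Using also $A\lno Y_\jb$, we have
\begin{align*}
n(R_1+R_2-2\epsilon_n)&\le I(W_j;B^n)+I(W_\jb;A^n|W_j)-I(W_1W_2;Z^n)\\
&=\Phi^{(n)}_{BZ}+\Phi^{(n)}_{AB}(W_j)-\Phi^{(n)}_{AZ}(W_1W_2).
\end{align*}
The subtracted term is nonnegative because $A\mc Z$. Applying \eqref{key} to $\Phi^{(n)}_{BZ}$ and to $\Phi^{(n)}_{BA}=-\Phi^{(n)}_{AB}$ yields \eqref{o2}.

\subsection{Constraints on the auxiliary variables}
Equation \eqref{o3} is the sum identity~\cite[Lemma~7]{CK},
\[
\sum_{i}I(Z_{i+1}^n;B_i|B^{i-1})=\sum_{i}I(B^{i-1};Z_i|Z_{i+1}^n).
\]
For \eqref{o4}, note that $(J_i,K_i,W_j,B^{i-1})$ is independent of $(A_{i+1}^n,Z_{i+1}^n)$ given $X_{i+1}^n$. The less noisy order for $n-i$ channel uses gives
\[
I(J_i;A_{i+1}^n|K_iW_jB^{i-1})\ge I(J_i;Z_{i+1}^n|K_iW_jB^{i-1}),
\]
and we average over $i$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:fail}: Semi-Deterministic Channels}\label{sec:fail}
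We first bound $\Rin^{(k)}$ near the largest value of $R_1$. There, any gain in sum rate costs user $1$ a proportional loss, with a constant that depends on $k$. We then give parity-check inputs whose ratio of gain to loss is unbounded.

\subsection{Channels with random linear observations}
Let $X$ be a vector of bits and let $\theta>0$. For linear maps $L_\nu$ and weights $w_\nu$ with $\theta\sum_\nu w_\nu\le1$, we write
\[
J=\sum_\nu w_\nu[L_\nu]
\]
for the channel that outputs $(\nu,L_\nu(X))$ with probability $\theta w_\nu$, and an erasure otherwise. We call $[L_\nu]$ a \emph{view}. Views are drawn independently of the input, across time and across receivers. Hence $I(X;J|V)=\theta\sum_\nu w_\nu H(L_\nu|V)$. Let $I_{\rm u}(J)$ denote $I(X;J)$ for a uniform input.

Let $\Lambda$ be a vector space of linear forms in $X^n$, called \emph{checks}. A check is \emph{visible} to $J$ if, at every position, its component lies in the span of the forms observed there. The visible checks form a random subspace of $\Lambda$, and we denote its expected dimension by $\delta(J)$. If $X^n$ is uniform subject to prescribed values of the checks, a rank count gives
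\begin{equation}\label{rank}
I(X^n;J^n)=nI_{\rm u}(J)-\delta(J).
\end{equation}
Equivalently, if $X^n$ is uniform and $U$ lists the values of the checks, then $I(U;J^n)=\delta(J)$. The same holds when some forms are observed at all times in addition to the views.

\subsection{The channel}
Let $q=m+1$ and $\theta=1/(7q^2)$. The input is $X=(s,x,r)$, where $s=(s_1,\dots,s_m)\in\F^m$, $x=(a,b,c)\in\F^3$ and $r\in\F^3$. The outputs are
\begin{equation}\label{chan}
\begin{aligned}
Y_1&=s,\\
Y_2&=\bigl(s,\ [x,r]+m[x]+q^2[r]+q^2[r+x]\bigr),\\
Z&=[x,r]+m[a,b]+m[a,c]+m\textstyle\sum_{l=1}^m[a+s_l].
\end{aligned}
\end{equation}
Clearly $Y_2\dg Y_1$. The weights of $Z$ add up to $q^2$, so
\begin{equation}\label{mcY}
I(X;sZ)\le H(s)+\theta q^2H(x,r|s)\le H(s)+\theta q^2\bigl[H(r|s)+H(r+x|s)\bigr]\le I(X;Y_2).
\end{equation}
Thus $Y_2\mc(Y_1,Z)$, and Lemma~\ref{le:inner}(c) applies to every block length. Put $\phi_0=I_{\rm u}(Y_2)-I_{\rm u}(Z)$.

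\subsection{Upper bound on the $k$-letter regions}
For a tuple $L$ of $d$ bits, write $D(L|V)=d-H(L|V)$. This quantity is nonnegative, obeys the chain rule and does not decrease under further conditioning. Also, $D(L,L'|V)\ge D(L|V)+D(L'|V)$.

\begin{lemma}\label{le:k}
Let $\mu_k=\theta^{1-k}/m$. For every law of $(T,X^k)$,
\[
\Phi^{(k)}_{2Z}(T)\le k\phi_0+\mu_k\,D(s^k|Z^kT),
\]
where $s^k$ is the sequence of the $k$ vectors $s$.
\end{lemma}
\begin{IEEEproof}
By averaging we may take $T$ constant. Let $k=1$. Discarding the nonnegative deficiencies of all but the first two views of $Y_2$, we have
\[
\frac{\Phi_{2Z}-\phi_0}{\theta}\le D(x,r)-D(s,x,r)+m\Bigl[D(a,b)+D(a,c)+\sum_lD(a+s_l)-D(x)-D(s|x)\Bigr].
\]
Now $D(x,r)\le D(s,x,r)$. Submodularity gives $D(a,b)+D(a,c)\le D(x)+D(a)$. Moreover,
\[
D(s|x)=D(a+s_1,\dots,a+s_m|x)\ge\sum_lD(a+s_l).
\]
Hence $\Phi_{2Z}-\phi_0\le\theta mD(a)$. On the other hand,
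\[
D(s|Z)\ge\theta m\sum_lD(s_l|a+s_l)=\theta m\sum_lD(a|a+s_l)\ge\theta m^2D(a).
\]
This proves the case $k=1$.

For general $k$, write $s_{(i)}$ for the vector $s$ at time $i$. Lemma~\ref{le:sum}, the case $k=1$ and data processing give
\[
\Phi^{(k)}_{2Z}-k\phi_0\le\frac1m\sum_iD(s_{(i)}|Y_2^{i-1}Z_i^k)\le\frac1m\sum_iD(s_{(i)}|X^{i-1}Z_i^k).
\]
With probability $\theta^{i-1}$, independently of the input, the first $i-1$ views of $Z$ all equal $[x,r]$. In that event $(s^{i-1},Z^{i-1})$ amounts to $X^{i-1}$. Therefore
\[
D(s^k|Z^k)=\sum_iD(s_{(i)}|s^{i-1}Z^k)\ge\theta^{k-1}\sum_iD(s_{(i)}|X^{i-1}Z_i^k).
\]
Combining the last two displays proves the lemma.
\end{IEEEproof}

By Lemma~\ref{le:inner}(c), each pair in $\Rin^{(k)}$ satisfies $kR_1\le km-D(s^k|Z^kT)$ and $k(R_1+R_2)\le\Phi_{2Z}^{(k)}(T)$ for some $P_{TX^k}$. Consequently,
\begin{equation}\label{kbound}
(1+\mu)R_1+R_2\le\phi_0+\mu m\qquad\text{on }\Rin^{(k)},\text{ for all }\mu\ge\mu_k.
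\end{equation}

\subsection{Parity-check inputs}\label{sec:code}
Let $n$ be a multiple of $3$, and let $x_i=(a_i,b_i,c_i)$ be the value of $x$ at time $i$. Define the forms $\pi_0=a$, $\pi_1=b+c$ and $\pi_2=a+b+c$, with indices taken modulo $3$. They sum to zero. Let $\Lambda$ be the three-dimensional space whose nonzero elements are
\begin{align*}
&\text{(first kind)}&&\textstyle\sum_i\pi_{i+t}(x_i),\quad t=0,1,2;\\
&\text{(second kind)}&&\textstyle\sum_ib_i\quad\text{and}\quad\sum_i\bigl(b_i+\pi_{i+t}(x_i)\bigr),\quad t=0,1,2.
\end{align*}
At each position, the seven checks have the seven nonzero forms in $x$ as their components. A check of the first kind has each of $\pi_0,\pi_1,\pi_2$ at $n/3$ positions. A check of the second kind has all its components in $\{b,a+b,c,a+c\}$. Let $X^n$ be uniform subject to all checks vanishing.

\emph{User 2.} All checks are visible if every view is $[x,r]$ or $[x]$, and no nonzero check is visible otherwise. So $\delta(Y_2)=3(q\theta)^n$.

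\emph{Eavesdropper.} Each of $b,a+b,c,a+c$ is observable at a given position with probability $q\theta$. Each of the four checks of the second kind is thus visible with probability $(q\theta)^n$. A subspace of $\Lambda$ of dimension $d\le2$ contains at most $d$ of them. The whole of $\Lambda$ is visible only when every view is $[x,r]$, which has probability $\theta^n$. So $\delta(Z)\ge4(q\theta)^n-\theta^n$. By \eqref{rank},
\[
\Phi^{(n)}_{2Z}=n\phi_0+\gamma_n,\qquad\gamma_n=\delta(Z)-\delta(Y_2)\ge\theta^n(q^n-1).
\]

\emph{Leakage of $s^n$.} The only new form in $x$ that knowledge of $s$ can reveal to $Z$ is $a$. Hence only checks of the first kind can become visible. To $(s,Z)$, the form $a$ is observable with probability $q^2\theta$, and each of $\pi_1,\pi_2$ with probability $\theta$. The dimension grows by at most the number of newly visible checks. Since $I_{\rm u}(s,Z)-I_{\rm u}(Z)=m$, \eqref{rank} gives
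\[
H(s^n|Z^n)=nm-\eta_n,\qquad\eta_n=\delta(s,Z)-\delta(Z)\le3\,\theta^nq^{2n/3}.
\]

By Lemma~\ref{le:inner}(c), the pair with $R_1=m-\eta_n/n$ and $R_1+R_2=\phi_0+\gamma_n/n$ is achievable. Here $R_2\ge0$ by the $n$-letter form of \eqref{mcY}. For any $\mu\ge0$, this pair satisfies
\[
(1+\mu)R_1+R_2-(\phi_0+\mu m)\ge\frac{\theta^n}{n}\bigl(q^n-1-3\mu q^{2n/3}\bigr),
\]
which is positive for large $n$. So \eqref{kbound} fails on $\cC$ for every $\mu$. Since $\mu_1=1/m$, and $\mu_k$ is finite for every $k$, both claims follow. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:exact}: Ordered Channels}\label{sec:exact}
List the assumptions in the order $(Y_1,Y_2)$, $(Y_1,Z)$, $(Y_2,Z)$. An assignment that violates the condition of the theorem is implied by one of
\[
(\mathrm{ln},\mathrm{ln},\mathrm{ln}),\qquad(\mathrm{mc},\mathrm{mc},\mathrm{d}),\qquad(\mathrm{mc},\mathrm{d},\mathrm{mc}),\qquad(\mathrm{d},\mathrm{mc},\mathrm{mc}).
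\]
We give one channel for each, in the notation of Section~\ref{sec:fail}. In all four cases $\Rin=\Rsp$ by Lemma~\ref{le:inner}(a). Adding the first inequality of \eqref{sp} to each of the others shows that, on this region,
\begin{align}
R_1+2R_2&\le2\Delta_2(U|T)+\Phi_{1Z}(TU)=2\Phi_{2Z}(T)+\Phi_{12}(TU)-\Phi_{2Z}(TU),\label{al}\\
R_1+2R_2&\le\Phi_{2Z}(T)+\Phi_{1Z}(T).\label{be}
\end{align}
In each case we exceed the resulting bound by applying \eqref{sp} to a block, with $T$ constant.

\subsection{Three less noisy pairs}
Let $X=(a,b)\in\F^2$, $\theta=1/6$, and
\[
Y_1=4[a,b],\qquad Y_2=2[a,b]+[a]+[b]+[a+b],\qquad Z=2[a]+2[b]+2[a+b].
\]
Then $\Phi_{12}=\Phi_{2Z}=\frac12\Phi_{1Z}$ and $3\Phi_{1Z}=2H(X)-H(a)-H(b)-H(a+b)$. We check that this function is concave. Let $(p_i)$ be a positive law on the four inputs, and perturb it in a direction $(p_iv_i)$ with $\sum_ip_iv_i=0$. The level sets of the three parities are the six pairs of inputs. So the second derivative of $3\Phi_{1Z}$, in nats, is
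\[
-2\sum_ip_iv_i^2+\sum_{i<l}\frac{(p_iv_i+p_lv_l)^2}{p_i+p_l}
=\sum_ip_iv_i^2-\sum_{i<l}\frac{p_ip_l(v_i-v_l)^2}{p_i+p_l}.
\]
This is nonpositive, because $p_i+p_l\le1$ and $\sum_{i<l}p_ip_l(v_i-v_l)^2=\sum_ip_iv_i^2$. Thus all three pairs are less noisy. By concavity and translation invariance, the uniform input maximizes $\Phi_{1Z}$, with value $1/3$. Then \eqref{al} gives $R_1+2R_2\le1/3$.

Now take two independent uniform inputs $X,X'$ and $U=X+X'$. Counting visible checks gives
\[
\delta(Y_1)=32\theta^2,\qquad\delta(Y_2)=(8+12+3)\theta^2=23\theta^2,\qquad\delta(Z)=12\theta^2.
\]
So $\Delta^{(2)}_2(U)=11/36$, $\Phi^{(2)}_{1Z}=24/36$ and $\Phi^{(2)}_{1Z}(U)=4/36$. The pair $(R_1,R_2)=(4/72,11/72)$ is achievable, and it has $R_1+2R_2=13/36>1/3$.

\subsection{Eavesdropper degraded with respect to the weaker user}
Let $X=(x,r)$ with $x=(a,b,c)\in\F^3$ and $r\in\F$. Let $\theta=1/4$ and
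\[
Y_1=2[x]+[r]+[r+b],\qquad Y_2=[x]+[b]+[c],\qquad Z=[b,c]+[b]+[c].
\]
Then $Y_2\dg Z$. Also $Y_1\mc Y_2$, since $H(x)\ge H(c)$ and $H(r)+H(r+b)\ge H(b)$. For every input,
\[
\Phi_{2Z}=\theta H(a|b,c)\le\theta,\qquad\Phi_{12}-\Phi_{2Z}=\theta\bigl[H(r)+H(r+b)-I(b;c)\bigr]\le2\theta.
\]
Hence \eqref{al} gives $R_1+2R_2\le1$.

Take two independent uniform inputs, the second one primed, and let $U=(b+c+b'+c',\,a+b',\,b+a')$. User~$1$ sees all three checks when both views are $[x]$, and none otherwise, so $\delta(Y_1)=12\theta^2$. User~$2$ sees a space of dimension $3$ when both views are $[x]$, of dimension $1$ when exactly one view is $[x]$ and the other is $[b]$ or $[c]$, and of dimension $0$ otherwise. So $\delta(Y_2)=7\theta^2$. The only nonzero check free of $a$ and $a'$ is the first one, so $\delta(Z)=\theta^2$. It follows that $\Delta_2^{(2)}(U)=6/16$, $\Phi_{1Z}^{(2)}=2$ and $\Phi^{(2)}_{1Z}(U)=21/16$. The pair $(21/32,6/32)$ is achievable, and it has $R_1+2R_2=33/32>1$.

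\subsection{Eavesdropper degraded with respect to the stronger user}
Let $X=(x,r,g)$ with $x=(a,b,c)$, $r\in\F^3$ and $g\in\F^6$. Let $\theta=1/7$ and
\[
Y_1=[a,b]+[a,c]+[a]+2[g]+2[g+(x,r)],\qquad Y_2=[x]+[r]+[r+x],\qquad Z=[a,b]+[a,c].
\]
Then $Y_1\dg Z$. We have $Y_2\mc Z$, since $H(r)+H(r+x)\ge H(x)$. We have $Y_1\mc Y_2$, since $H(a,b)+H(a,c)\ge H(x)$ and $H(g)+H(g+(x,r))\ge H(x,r)$. For every input,
\[
\Phi_{1Z}+\Phi_{2Z}=\theta\bigl[2H(g)+2H(g+(x,r))+H(r)+H(r+x)-I(b;c|a)\bigr]\le30\theta.
\]
Hence \eqref{be} gives $R_1+2R_2\le30\theta$.

Use the checks of Section~\ref{sec:code} with $n=3$, and let $U=(x^3,r^3)$. Neither $Y_1$ nor $Z$ ever sees a check of the first kind, so neither sees two nonzero checks at once. Each sees a given check of the second kind with probability $\theta^3$. Thus $\delta(Y_1)=\delta(Z)=4\theta^3$, while $\delta(Y_2)=3\theta^3$. By \eqref{rank},
\[
\Delta_2^{(3)}(U)=\Phi^{(3)}_{2Z}=15\theta+\theta^3,\qquad\Phi^{(3)}_{1Z}=75\theta,\qquad\Phi^{(3)}_{1Z}(U)=72\theta.
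\]
The pair with $3R_2=15\theta+\theta^3$ and $3(R_1+R_2)=75\theta$ is achievable. It has $R_1+2R_2=30\theta+\theta^3/3$.

\subsection{Degraded users}
Start from \eqref{chan} with $m=1$, so that $\theta=1/28$, and denote the noisy user of that channel by $Y$. Keep $X$ and $Z$, and define new users
\[
Y_1=\bigl(s,\ [x,r]+[x]+12[r]+12[r+x]\bigr),\qquad Y_2=\bigl(s,\ 4[r]+4[r+x]\bigr).
\]
Then $Y_1\dg Y_2$, and $Y_2\mc Z$ by the first two inequalities of \eqref{mcY}. Put $\Gamma(V)=4\theta[H(r|sV)+H(r+x|sV)]\le24\theta$. Then
\[
I(X;Y_2|V)=H(s|V)+\Gamma(V),\qquad I(X;Y_1|V)=I(X;Y|V)+2\Gamma(V).
\]
The right side of \eqref{al} therefore equals $2\Delta_s(U|T)+\Phi_{YZ}(TU)+2\Gamma(T)$. We bound one copy of $\Delta_s(U|T)$ by $H(s|ZT)$ and the other by $\Delta_Y(U|T)$. Lemma~\ref{le:k} with $k=1$ then gives
\[
R_1+2R_2\le H(s|ZT)+\Phi_{YZ}(T)+48\theta\le1+\phi_0+48\theta.
\]
Now use the input of Section~\ref{sec:code} with $U=s^n$, which both users observe. The two sum-rate bounds of \eqref{sp} coincide, and the views $[r]$ and $[r+x]$ expose no check. So we can achieve $nR_2=n-\eta_n$ and $n(R_1+R_2)=n(\phi_0+48\theta)+\gamma_n$. This exceeds the bound on $R_1+2R_2$ by $(\gamma_n-\eta_n)/n$, which is positive for large $n$. \hfill$\blacksquare$

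\section{Summary and Discussion}
We tightened the outer bound for the WBC and identified exactly which combinations of the classical orderings make the Marton-type inner bound optimal. For degraded and for semi-deterministic users, an arbitrary eavesdropper defeats that bound and all of its finite-letter extensions. In the example, parity checks lower the entropy of the eavesdropper's observation by more than that of the user's, so less randomization is needed. A stealth requirement excludes this mechanism.

We have not determined the secrecy capacity regions of the channels in Sections~\ref{sec:fail} and~\ref{sec:exact}. Theorem~\ref{th:fail} also leaves open whether a single-letter characterization of a different form exists.

\appendices
\section{Useful Notions and Results}\label{app:useful}
The following is a standard form of the sum identity of~\cite{CK}.

\begin{lemma}\label{le:sum}
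Let $W$ be independent of the outputs given $X^n$, and let $V_i=(W,J^{i-1},K_{i+1}^n)$. Then
\[
\Phi^{(n)}_{JK}(W)=\sum_{i=1}^n\bigl[I(X_i;J_i|V_i)-I(X_i;K_i|V_i)\bigr].
\]
\end{lemma}
\begin{IEEEproof}
We have $H(J^iK_{i+1}^n|W)-H(J^{i-1}K_i^n|W)=H(J_i|V_i)-H(K_i|V_i)$, and the left sides telescope to $H(J^n|W)-H(K^n|W)$. Subtract $\sum_i[H(J_i|X_i)-H(K_i|X_i)]$ and use memorylessness.
\end{IEEEproof}

If $J\mc K$, every summand is nonnegative. If $J\lno K$, no summand increases when an rv is adjoined to $W$. Hence both orderings hold for $n$ channel uses, also under conditioning.

\section{The Example in Proposition~\ref{pr:strict}}\label{app:strict}
In the notation of Section~\ref{sec:fail}, let $X=(s,a,r)\in\F^3$, $\theta=1/4$, and
\[
Y_1=s,\qquad Y_2=\bigl(s,\ 2[r]+2[r+a]\bigr),\qquad Z=[a]+[a+s].
\]
Since $I(X;Y_2)\ge H(s)+\frac12H(a|s)=I(X;Y_1Z)$, we have $Y_2\mc(Y_1,Z)$. We show that Theorem~\ref{th:outer} gives the secrecy capacity region, namely
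\begin{equation}\label{toy}
R_1\le1,\qquad R_1+R_2\le7/4,\qquad2R_1+R_2\le5/2.
\end{equation}

\emph{Achievability.} Apply Lemma~\ref{le:inner}(c). A uniform input gives $(1,1/2)$. Taking $a=0$ and $(s,r)$ uniform gives $(3/4,1)$ and $(0,7/4)$.

\emph{Converse.} Put $\Sigma=H(a|T)+H(a+s|T)$. From \eqref{o1},
\[
R_1\le H(s|ZT)=\tfrac12H(s|T)+\tfrac14H(s|a,T)+\tfrac14H(s|a+s,T)\le\tfrac12+\tfrac14\Sigma\le1.
\]
From \eqref{o2} with $j=2$, $B=Y_2$ and $A=(Y_1,Z)$, we get $R_1+R_2\le\Phi_{2Z}(TV_{Y_2})$. For every input, $\Phi_{2Z}\le H(s)+1-\frac14[H(a)+H(a+s)]\le1+\frac34H(s)\le\frac74$. Finally, \eqref{o3} gives
\[
\Phi_{2Z}(TV_{Y_2})=I(X;Y_2|V_{Y_2})-I(X;Z|T)\le2-\tfrac14\Sigma.
\]
Adding the bound on $R_1$ yields $2R_1+R_2\le5/2$.

\emph{The bound of~\cite{BP} contains $(1,3/4)$.} We use its description in the proof of Proposition~\ref{pr:strict}. Let $X$ be uniform and let $T\sim\mathrm{Bern}(1/4)$ be independent of $X$. Take
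\[
U_1=(s,Tr),\qquad U_2=(1-T)r,\qquad V_{Y_2}=a,\qquad S_{Y_1}=X,
\]
with $V_{Y_1}$ and $S_{Y_2}$ constant. Note that $Z$ is independent of $(s,r,T)$, and that $(Y_2,a)$ determines $X$. The bounds \eqref{o1} on $R_1$ equal $1$ for $B=Y_1$, and $\frac54-\frac14=1$ for $B=(Y_1,Y_2)$. All four bounds on $R_2$ equal $3/4$. The three sum-rate bounds with $B\neq Y_1$ equal $\Phi_{2Z}(a)=7/4$, since their second term vanishes. The one with $B=Y_1$ equals
\[
\Phi_{1Z}+I(X;Y_2Z|U_1T)=\tfrac12+\tfrac34\cdot\tfrac32+\tfrac14\cdot\tfrac34=\tfrac{29}{16}>\tfrac74.
\]
So all twelve inequalities hold at $(1,3/4)$, which violates \eqref{toy}. \hfill$\blacksquare$

\end{document}
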